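\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed,bm}
\newcommand{\nb}{\bar n}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Three-Particle Component of the B-Meson Wave Function through A Leading-Power Analysis of the $B\to\pi$, $K$ Transition Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contribution of the quark-antiquark-gluon Fock state of the B meson to the form factors $F^{B\to\pi,K}_{+,0,T}$ is calculated at leading power in $1/m_b$, within the light-cone sum rules with B-meson distribution amplitudes. The existing sum rules omit this term. Its coefficient function and spectral density are obtained at one loop with the exact dependence on the mass of the energetic quark. For a massless quark, the two-loop term of order $\alpha_s^2n_f$ is obtained as well. It is found that in the heavy quark limit the one-loop contribution depends on only two inverse moments of the three-particle amplitude. One of them is fixed by the two-particle quantity $\phi_-(0)-1/\lambda_B$, and the other enters with a relative factor $1/N_c^2$. This leads to a complete next-to-leading order constraint on the B-meson wave function that requires no model for its shape.
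\end{abstract}

\maketitle

Predictions for exclusive B decays at large recoil depend on the light-cone wave function of the B meson, and above all on the inverse moment $1/\lambda_B$ of its leading distribution amplitude (DA). The $B\to\pi$ and $B\to K$ form factors are known from independent methods, so they can be used to constrain this wave function. Such a constraint is reliable only if the relation between the two includes every Fock state that contributes at the stated accuracy.

Zeng, Wu and Fang \cite{zwf} compared the form factors of the $k_T$ factorization approach with those of the light-meson light-cone sum rule (LCSR). For the model wave function of Ref.\cite{hqw} they found $\bar\Lambda\in[0.50,0.55]$ GeV and $\delta\in[0.25,0.30]$, where $\delta$ represents the 3-particle Fock state and has an effect of order $1/m_b^2$. A relation that can be improved order by order is provided by the LCSR with B-meson DAs \cite{kmo,dfh}. It has been used to extract $\lambda_B$ in Refs.\cite{kmo,ws,mnr}, and it complements the direct lattice calculation \cite{lat}. Its two-particle part is known at one loop \cite{dfh,ws,lsww,cui} and, for the pion, at ${\cal O}(\alpha_s^2\beta_0)$ \cite{nnlo}.

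These loop corrections were all derived in the Wandzura-Wilczek (WW) approximation. However, the DA $\phi_-$ of the tree-level sum rule mixes with the 3-particle DA $\phi_3$ \cite{dgo}. Hence $\phi_3$ must contribute at ${\cal O}(\alpha_s)$ with no power suppression. This was stressed in Ref.\cite{cui}, where the contribution is listed as unknown. The work closest to ours is Ref.\cite{hwz}, which obtains the one-loop 3-particle term of the weak Hamiltonian matrix element for $B\to(K,\pi)\ell^+\ell^-$. We expect its kernel to be equivalent to the massless limit of our one-loop kernel. We have not compared the two expressions, and we claim no priority for that limit.

In the present letter we remove the WW approximation from the leading-power $B\to\pi$, $K$ sum rules, at one loop and, for the pion, at ${\cal O}(\alpha_s^2n_f)$. The new results are the one-loop term with exact quark-mass dependence and its sum rule, Eqs.(\ref{T3}) and (\ref{dF}), the two-loop term, Eq.(\ref{T32}), and the reduction of the one-loop term to two moments, Eq.(\ref{limit}).

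The form factors for $P=\pi$, $K$ are defined by
\begin{align}
\langle P(p)|\bar\psi\gamma_\mu b|\bar B(p_B)\rangle&=(p_B+p)_\mu F_+ +\frac{M_B^2-M_P^2}{q^2}\,q_\mu\,(F_0-F_+),\\
\langle P(p)|\bar\psi\sigma_{\mu\nu}q^\nu b|\bar B(p_B)\rangle&=\frac{iF_T}{M_B+M_P}\left[q^2(p_B+p)_\mu-(M_B^2-M_P^2)q_\mu\right],
\end{align}
with $q=p_B-p$. The quark $\psi$ has pole mass $m$, and the spectator is massless. We take light-like vectors with $n\cdot\nb=2$ and $v=(n+\nb)/2$, and a frame in which $p_\perp=0$ and $Q=n\cdot p\sim m_b$. With $iD=i\partial+gA$ and Wilson lines understood, the DAs are \cite{gn,bjm}
\begin{align}
\langle0|\bar q(t\nb)\,\{\slashed\nb,\slashed n\}\gamma_5h_v(0)|\bar B\rangle&=i\cF_BM_B\int_0^\infty d\omega\,e^{-i\omega t}\{\phi_+,\phi_-\},\\
\langle0|\bar q(t_1\nb)\,gG_{\mu\nu}(t_2\nb)\nb^\nu\slashed\nb\gamma_\perp^\mu\gamma_5h_v(0)|\bar B\rangle&=2\cF_BM_B\int_0^\infty d\omega_1d\omega_2\,e^{-i\omega_1t_1-i\omega_2t_2}\phi_3,
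\end{align}
where $\cF_B(\mu)$ is the static decay constant. We write $\Omega=\omega_1+\omega_2$ and $1/\lambda_B=\int d\omega\,\phi_+/\omega$.

We adopt the standard leading-power factorization of the weak current into a two-body and a three-body operator \cite{scet,bf}. The two-body operator defines the correlator
\begin{equation}
i\int d^4x\,e^{ip\cdot x}\langle0|T\{\bar q\slashed n\gamma_5\psi(x),\,\bar\xi Wh_v(0)\}|\bar B\rangle=i\cF_BM_B\,\Pi(y),\qquad y=\frac{m^2-p^2}{Q},
\end{equation}
where $\xi=\slashed\nb\slashed n\psi/4$ and $W$ is the collinear Wilson line. For $y$ of the order of the hadronic scale $\Lambda$,
\begin{equation}\label{fact}
\Pi=\int d\omega\left[\frac{1+J}{y+\omega}\,\phi_-+T_+\phi_+\right]+\int d\omega_1d\omega_2\,T_3\,\phi_3\equiv\int_0^\infty\frac{d\sigma\,\rho(\sigma)}{\sigma+y}.
\end{equation}
The three-body operator similarly gives $\int d\omega\,T_B\phi_+$, with spectral density $\rho_B$. With $s=m^2+Q\sigma$, the Borel transformation and quark-hadron duality above $s_0=m^2+Q\sigma_0$ lead to
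\begin{equation}\label{sr}
f_Pe^{-M_P^2/M^2}\hat F_i=\cF_B\int_0^{\sigma_0}d\sigma\,e^{-s/M^2}\left[C_i\,\rho(\sigma)+c_i\,\rho_B(\sigma)\right].
\end{equation}
Here $\hat F_+=QF_+/M_B$, $\hat F_0=F_0$ and $\hat F_T=QF_T/(M_B+M_P)$. The hard coefficients $C_i=1+{\cal O}(\alpha_s)$ are known, and at lowest order $c_{+,0,T}=\{2Q/M_B-1,\,1,\,-1\}$ \cite{lsww,cui}. The missing function is $T_3$.

We calculate the hard-collinear loop in a soft background field, using light-front perturbation theory \cite{lf} in $4-2\epsilon$ dimensions with anticommuting $\gamma_5$. As in Ref.\cite{bb}, the gauge $n\cdot A=0$ for the hard-collinear gluon sets $W=1$. For the soft gluon we take $\nb\cdot A_s=0$. Only the quark self-energy and the gluon exchange with the spectator then remain.

In the exchange graph, the quark splits into a quark and a gluon with momentum fractions $u$ and $\bar u=1-u$ and relative transverse momentum ${\bf K}$. The gluon then turns the spectator into an energetic antiquark. For a transverse gluon, the two vertices are $igt^a$ times
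\begin{equation}\label{vert}
\frac1Q\left[\frac{2K^\mu}{\bar u}+\frac{(\slashed K-\bar um)\gamma_\perp^\mu}{u}\right]\frac{\slashed n}2
\qquad{\rm and}\qquad
\gamma_{\perp\mu}+\frac{\slashed K\gamma_{\perp\mu}}{\bar uQ}\,\frac{\slashed n}2 .
\end{equation}
There is also the instantaneous gluon, with propagator $in^\mu n^\nu/(\bar uQ)^2$. Both two-body intermediate states have the squared invariant mass $s=({\bf K}^2+\bar um^2)/(u\bar u)$. Each energy denominator equals $\sigma+y$ plus the soft momentum that has not yet been absorbed, so we set
\begin{equation}
\{E_0,E,E_1,E_2,E_{12}\}=\sigma+y+\{0,\omega,\omega_1,\omega_2,\Omega\}.
\end{equation}
With $\gamma_{\perp\mu}\slashed K\gamma_\perp^\mu=2\epsilon\slashed K$ and $a=\alpha_sC_F/4\pi$, the term $\gamma_{\perp\mu}$ of the second vertex gives
\begin{equation}\label{master}
\frac{2a}{y+\omega}\int\frac{[dK]}{E\,E_0}\;\bar q\,\slashed\nb\left[\Big(\frac u{\bar u}+\epsilon\Big)\slashed K+(1-\epsilon)\bar um\right]\gamma_5h_v,\qquad
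[dK]=\frac{e^{\gamma_E\epsilon}\,du\,d\sigma}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}{{\bf K}^2}\Big)^\epsilon,
\end{equation}
in the normalization where the tree graph is $\bar q\slashed n\gamma_5h_v/(y+\omega)$.

Since ${\bf K}^2\sim Q\Lambda$, the $\slashed K$ term of Eq.(\ref{master}) is larger than the tree graph by $\sqrt{Q/\Lambda}$. It is odd in ${\bf K}$, so it has to be expanded to first order in the spectator's transverse momentum ${\bf l}$ and in the soft field $\cA=gA_{s\perp}$. Each of these costs a factor $\sqrt{\Lambda/Q}$. The first-order expansion of the mass term vanishes by rotational invariance. All the other terms, including that of the three-body operator, are already of leading power with no such insertion. Hence the $\slashed K$ term is the only source of $T_3$.

To first order the soft field only replaces each transverse momentum by the kinetic one. Its field strength does not couple directly at this order, because $n\cdot A=0$ and $\cA$ may be taken independent of $x_\perp$. Relative to $C_F$, the color factors of the initial quark, the final quark, the gluon and the antiquark are $1$, $\kappa$, $1-\kappa$ and $-\kappa$, with $\kappa=1-N_c/(2C_F)$. If the final quark has canonical momentum ${\bf k}$, the relative momenta in the two states are therefore
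\begin{equation}
{\bf K}_{qg}={\bf k}+u{\bf l}+(\kappa-u)\bm\cA,\qquad{\bf K}_{q\bar q}={\bf k}+\kappa\bm\cA .
\end{equation}

For later use we denote the quark-gluon factor $1/E$ by a general function $f(E)$, and its divided differences by $f[\cdots]$. We also put $\zeta={\bf K}^2/[(1-\epsilon)Qu\bar u]$. After the angular average, $\slashed Kf(E)/E_0$ becomes $M_l\slashed l+M_A\slashed\cA$, where
\begin{equation}\label{MlMA}
M_l=\frac{u\zeta f(E)}{E_0^2},\qquad
M_A=\frac{\kappa-u}{E_0}\Big(f(E_1)+\zeta f[E_1,E_{12}]\Big)-\frac{\kappa\zeta f(E_{12})}{E_0E_2}.
\end{equation}
The three terms of $M_A$ describe absorption of the soft gluon at the splitting vertex, in the $qg$ state and in the $q\bar q$ state. They come with $\omega=\Omega$ in the prefactor of Eq.(\ref{master}).

We rewrite the result as $M_l(\slashed l-\slashed\cA)+(M_A+M_l)\slashed\cA$, so that the first term contains the covariant derivative of the spectator field. Integration by parts in ${\bf K}^2$ at fixed $u$ gives $\int[dK]\,F=-\int[dK]\,\zeta\,\partial_\sigma F$. Applying this to $F=f(E_1)/E_0$, we obtain under the integral
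\begin{gather}
M_A+M_l\big|_{\omega=\Omega}=\omega_2\,\zeta\left[(\kappa-u)\,\cD_1f+\kappa\,\cD_2f\right],\label{gi}\\
\cD_1f=\frac{f[E_1,E_1,E_{12}]}{E_0}-\frac{f[E_1,E_{12}]}{E_0^2},\qquad\cD_2f=\frac{f(E_{12})}{E_0^2E_2}.
\end{gather}
The overall factor $\omega_2$ turns $\cA$ into the field strength, as gauge invariance requires. Using $\bar q\overleftarrow{\slashed D}=0$ and $gG_{\mu\nu}\nb^\nu=i\omega_2\cA_\mu$, the matrix elements in units of $i\cF_BM_B$ are
\begin{equation}\label{me}
\bar q\slashed\nb(\slashed l-\slashed\cA)\gamma_5h_v\to-\omega\phi_-,\qquad\omega_2\,\bar q\slashed\nb\slashed\cA\gamma_5h_v\to-2\phi_3 .
\end{equation}
The integral of Eq.(\ref{gi}) converges for small negative $\epsilon$, so it needs no prescription for the gauge pole at $\bar u=0$.

The denominators do not depend on $u$ at fixed $\sigma$, which makes it easy to keep the mass. We set
\begin{equation}
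\beta=1-\frac{m^2}s,\qquad\bar u=\beta z,\qquad L=\ln\frac{\mu^2}{Q\sigma\beta}=\ln\frac{\mu^2s}{(s-m^2)^2}.
\end{equation}
Then $0<z<1$, ${\bf K}^2=Q\sigma\beta z\bar z$ and $(1-\epsilon)u\zeta=\sigma\bar z$. The measure $[dK]$ becomes $d\sigma\,\beta N_1$ times an average over $z$ with weight $(z\bar z)^{-\epsilon}$, where
\begin{equation}\label{avg}
N_1=\frac{e^{\gamma_E\epsilon}\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)}\,e^{\epsilon L},\qquad\langle z\rangle_z=\frac12,\qquad\Big\langle\frac{\bar z}z\Big\rangle_z=-\frac{1-\epsilon}\epsilon .
\end{equation}

We first evaluate the two-particle terms, which test the method. The term $M_l$, the $\slashed n$ part of the second vertex in Eq.(\ref{vert}), the instantaneous exchange and the mass-subtracted self-energy give, in this order,
\begin{align}
J&=a\int[dK]\left\{-2u\zeta\Big(\frac u{\bar u}+\epsilon\Big)\Big[\frac\omega{E_0^2E}+\frac{1-\epsilon}{E_0E}\Big]+\frac{4u}{\bar uE_0}-\Big[\frac{4\bar z}{\bar u}+2(1-\epsilon)\bar u\Big]\frac1E\right\}\nonumber\\
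&=a\int_0^\infty d\sigma\,N_1\left\{\frac{(1-\epsilon)(4/\epsilon-\beta^2)}E-\frac{2/\epsilon-4+\beta^2+\epsilon\beta(2-\beta)}{E_0}-\frac{(2+\epsilon\beta)\sigma}{E_0E}\right\},
\end{align}
where the term in $1/E_0^2$ has been integrated by parts. In the $\overline{\rm MS}$ scheme, with $L_\omega=\ln[\mu^2/(Q(y+\omega))]$ and $\eta=\ln(1+\omega/y)$,
\begin{align}
\frac Ja={}&L_\omega^2-2\eta L_\omega-\eta^2-\Big(1-\frac{2y}\omega\Big)\eta-\frac{\pi^2}6-1\nonumber\\
&+\int_0^\infty d\sigma\left[\frac{1-\beta^2-4\ln\beta}E+\frac{1-\beta^2+2\ln\beta}{E_0}\right].\label{J}
\end{align}
The first line is the covariant-gauge result of Refs.\cite{dfh,ws}, including its constant. The mass term of Eq.(\ref{master}) gives $T_+$. The three-body operator creates the $qg$ state with a constant vertex, so that its weight in $[dK]$ is $2u$. Thus
\begin{equation}
T_+=\frac{am}{y+\omega}\int_0^\infty\frac{d\sigma\,\beta^2}{E_0E},\qquad T_B=a\int_0^\infty\frac{d\sigma\,\beta(2-\beta)}{E_0E},
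\end{equation}
which agree with Ref.\cite{cui} for $\beta\to1$. Massive two-particle functions were calculated earlier for $B\to D$ \cite{bd}, and we list them only to make Eq.(\ref{sr}) explicit.

For the 3-particle term we write $\kappa-u=(\kappa-1)+\bar u$, so that only two $u$ integrals occur. For any function $F(\sigma)$ we define
\begin{equation}\label{Idef}
\int[dK]\Big(\frac u{\bar u}+\epsilon\Big)\zeta\,\{-1,\,2\bar u\}\,F=\int_0^\infty d\sigma\,\sigma\,\{I_0,\,I_1\}\,F .
\end{equation}
Eq.(\ref{avg}) gives $I_0=1/\epsilon+L+2$ and $I_1=\beta$ up to ${\cal O}(\epsilon)$. Combining Eqs.(\ref{master}), (\ref{gi}) and (\ref{me}) with $2C_F(1-\kappa)=N_c$ and $2C_F\kappa=-1/N_c$, we have
\begin{equation}\label{T3gen}
T_3=-\frac{\alpha_s}{2\pi(y+\Omega)}\int_0^\infty d\sigma\,\sigma\left[\cD_1\frac{N_cI_0+C_FI_1}E+\cD_2\frac{I_0}{N_cE}\right].
\end{equation}
After the pole is subtracted, the one-loop coefficient for arbitrary $m$ is
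\begin{gather}
T_3^{(1)}=-\frac{\alpha_s}{2\pi(y+\Omega)}\int_0^\infty\frac{d\sigma}{E_0E_{12}}\left[\frac{U(\sigma)}{E_1}\Big(\frac1{E_0}+\frac1{E_1}\Big)+\frac{V(\sigma)}{E_0E_2}\right],\label{T3}\\
U(\sigma)=\sigma\left[N_c(L+2)+C_F\beta\right],\qquad V(\sigma)=\frac\sigma{N_c}(L+2).
\end{gather}
The mass enters through $m^2/s$. For the kaon this ratio is not suppressed by $1/m_b$, since $s<s_0$ in the sum rule.\footnote{The same formula covers helicity-zero non-singlet mesons of any spin, whose interpolating currents contain light-cone derivatives (see Ref.\cite{f2} for spin two). These insert a polynomial $w(u)$, normalized to $w(1)=1$, in Eq.(\ref{Idef}). Then $I_0$ gains the term $\int_0^1dz\,(\bar z/z)[1-w(1-\beta z)]$, and $I_1=2\beta\int_0^1dz\,\bar z\,w(1-\beta z)$.}

To subtract the continuum we need the dispersive form of Eq.(\ref{T3}). Its integrand equals
\begin{displaymath}
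\frac1{\omega_1}\left[\frac U{E_0^2E_{12}}-\frac U{E_1^2E_{12}}+\frac V{E_0^2E_2}-\frac V{E_0^2E_{12}}\right].
\end{displaymath}
By partial fractions, $\int d\sigma\,U/[E_0^2(E_0+c)]$ has the spectral density
\begin{equation}
R_U(\sigma,c)=\frac{U(\sigma-c)-U(\sigma)+c\,U'(\sigma)}{c^2},
\end{equation}
and likewise for $V$. Here $U$ and $V$ are taken to vanish at negative argument. The integral in Eq.(\ref{T3}) is therefore $\int d\sigma\,r(\sigma)/(\sigma+y)$, with
\begin{equation}\label{r}
r(\sigma)=\frac1{\omega_1}\left[R_U(\sigma,\Omega)-R_U(\sigma-\omega_1,\omega_2)+R_V(\sigma,\omega_2)-R_V(\sigma,\Omega)\right].
\end{equation}
One more partial fraction, of $1/[(y+\Omega)(y+\sigma)]$, gives the term to be added to the existing sum rules:
\begin{equation}\label{dF}
\delta\hat F_i=-\frac{\alpha_s}{2\pi}\,\frac{C_i\cF_B}{f_P}\,e^{M_P^2/M^2}\int d\omega_1d\omega_2\,\phi_3\int_0^\infty d\sigma\,r(\sigma)\,\frac{G(\sigma)-G(\Omega)}{\Omega-\sigma},
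\end{equation}
where $G(\sigma)=e^{-(m^2+Q\sigma)/M^2}\theta(\sigma_0-\sigma)$. At ${\cal O}(\alpha_s)$ this shift is the same for the three $\hat F_i$, so it cancels in their ratios.

The scale dependence provides an independent check. According to Ref.\cite{dgo}, $d\phi_-(\omega)/d\ln\mu$ contains the term $-(\alpha_s/4\pi)\int d\omega_1d\omega_2\,[\gamma]_+\phi_3$. The plus prescription acts at $\omega=\Omega$, and
\begin{equation}\label{gamma}
\gamma=\frac4{\omega_1}\left\{\frac1{N_c}\left[\frac{(\omega-\omega_2)\theta(\omega_2-\omega)}{\omega_2^2(\Omega-\omega)}+\frac{\theta(\Omega-\omega)}{\Omega^2}\right]-N_c\left[\frac{\theta(\Omega-\omega)}{\Omega^2}-\frac{\theta(\omega_1<\omega<\Omega)}{\omega_2^2}\right]\right\}.
\end{equation}
The coefficients of $\ln\mu^2$ in $U$ and $V$ are $N_c\sigma$ and $\sigma/N_c$. For the function $\sigma$ one has $R(\sigma,c)=(c-\sigma)\theta(c-\sigma)/c^2$ at $\sigma>0$. Eq.(\ref{r}) then gives $\partial r(\omega)/\partial\ln\mu=-(\Omega-\omega)\gamma/2$, so that
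\begin{equation}
\frac{dT_3^{(1)}}{d\ln\mu}=\frac{\alpha_s}{4\pi}\int_0^\infty d\omega\,\gamma\left[\frac1{y+\omega}-\frac1{y+\Omega}\right].
\end{equation}
This cancels the mixing of the tree term in Eq.(\ref{fact}) for all $\omega_1$, $\omega_2$ and $m$, and in both color structures.

Next we take $m=0$ and calculate the two-loop term proportional to the number $n_f$ of massless flavors. It comes from a quark loop in the exchanged gluon. At virtuality $-\bar uQE$, this loop multiplies the gluon propagator by
\begin{equation}
\cP(E)=\frac{b_fc_\epsilon}\epsilon\Big(\frac{\mu^2}{\bar uQE}\Big)^\epsilon,\qquad b_f=-\frac{n_f\alpha_s}{6\pi},\qquad c_\epsilon=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)},
\end{equation}
and the counterterm adds $-b_f/\epsilon$. The soft field acts on the total momentum of the virtual pair as it does on the gluon. This part is therefore given by Eq.(\ref{gi}) with $f=(\cP-b_f/\epsilon)/E$.

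Apart from the factor $b_f/\epsilon$, the $u$ integrals have the weight $u^{-\epsilon}\bar u^{-k\epsilon}$, with $k=2$ for the loop and $k=1$ for the counterterm. They are
\begin{equation}
I_0^{(k)}=N_k\left[\frac1{k\epsilon}-\frac\epsilon{1-\epsilon}\right],\qquad I_1^{(k)}=2N_k\left[\frac{1-\epsilon}{2-(k+1)\epsilon}+\frac\epsilon{1-\epsilon}\right],
\end{equation}
with $N_2=c_\epsilon e^{\gamma_E\epsilon}[\mu^4/(Q^2\sigma E)]^\epsilon\,\Gamma(1-2\epsilon)/\Gamma(2-3\epsilon)$. Let $\ell_0=L+2$ and $\ell(E)=\ln[\mu^2/(QE)]+8/3$. Through ${\cal O}(\epsilon^2)$,
\begin{displaymath}
\ln N_1=\epsilon\ell_0+\epsilon^2\Big(2-\frac{\pi^2}4\Big),\qquad\ln N_2=\epsilon(\ell_0+\ell)+\epsilon^2\Big(\frac{56}9-\frac{\pi^2}2\Big).
\end{displaymath}
The weights to be used in Eq.(\ref{T3gen}) are thus $b_f$ times
\begin{gather}
\frac{I_0^{(2)}-I_0^{(1)}}\epsilon=-\frac1{2\epsilon^2}+\frac{\ell-\ell_0}{2\epsilon}+Z,\qquad\frac{I_1^{(2)}-I_1^{(1)}}\epsilon=\ell+\frac12,\label{poles}\\
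Z(E)=\frac{(\ell_0+\ell)^2}4-\frac{\ell_0^2}2+\frac{10}9 .
\end{gather}

The soft field also acts on the relative momentum ${\bf K}'$ of the pair, and this effect cannot be obtained by dressing a propagator. For the hard-collinear gluon we write $\nb\cdot A=\Phi+2\bm\pi\cdot{\bf A}/(\bar uQ)$, where $\bm\pi$ is its kinetic transverse momentum and $\Phi$ is the instantaneous mode. The spin-independent coupling to a pair with fractions $x$ and $\bar x$ is
\begin{displaymath}
\Phi-\frac{1-2x}{x\bar x\,\bar uQ}\,{\bf K}'\cdot{\bf A}.
\end{displaymath}
The soft field shifts ${\bf K}'$ by $(1-2x)(1-\kappa)\bm\cA/2$, and the $d^{abc}$ part cancels under $x\leftrightarrow\bar x$. By rotational invariance the shift contributes only if the loop converts one mode into the other. The spin terms then drop out of the trace. Since the spectator in Eq.(\ref{master}) absorbs a transverse gluon, we need only $\Phi\to{\bf A}$.

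Relative to the $\Phi\Phi$ loop, the $x$ integral gives the factor
\begin{displaymath}
\frac{\int_0^1dx\,(x\bar x)^{-\epsilon}(1-2x)^2}{2\int_0^1dx\,(x\bar x)^{1-\epsilon}}=\frac1{1-\epsilon}.
\end{displaymath}
The shift in the vertex gives $\cP(E_{12})$. The shift in the energy of the pair gives $-\int_0^1d\tau\,\cP(E_\tau)$ with $E_\tau=E_1+\tau\omega_2$, after the two pair denominators are combined with a Feynman parameter. The first vertex in Eq.(\ref{vert}) therefore gains the term
\begin{equation}\label{LT}
\frac{(1-\kappa)\cA^\mu}{(1-\epsilon)\bar uQ}\left[\cP(E_{12})-\int_0^1d\tau\,\cP(E_\tau)\right]\frac{\slashed n}2
=-\frac{(1-\kappa)\,\omega_2\cA^\mu}{(1-\epsilon)\bar uQ}\int_0^1d\tau\,\tau\,\frac{\epsilon\cP(E_\tau)}{E_\tau}\,\frac{\slashed n}2 .
\end{equation}
The average of $u/\bar u$ with the weight $u^{-\epsilon}\bar u^{-2\epsilon}$ is $-(1-\epsilon)/(2\epsilon)$. Hence Eq.(\ref{LT}) adds $[N_cb_f/(4\epsilon E_0E_1)]\int_0^1d\tau\,\tau N_2(E_\tau)/E_\tau$ to the $\sigma$ integrand of Eq.(\ref{T3gen}).

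The one-loop renormalization factors of the current, of $\phi_-$ and of $\phi_3$ contain no $n_f$. The remaining poles are independent of $\mu$ and are removed by the two-loop mixing of $\phi_-$ with $\phi_3$ alone. We obtain
\begin{align}
T_3^{(2)}=-\frac{\alpha_sb_f}{2\pi(y+\Omega)}\int_0^\infty d\sigma\bigg\{&\sigma\,\cD_1\frac{N_cZ+C_F(\ell+1/2)}E+\sigma\,\cD_2\frac Z{N_cE}\nonumber\\
&+\frac{N_c}{4E_0E_1}\int_0^1d\tau\,\tau\,\frac{\ell_0+\ell(E_\tau)}{E_\tau}\bigg\},\label{T32}
\end{align}
where $\cD_{1,2}$ act on the dependence on $E$ at fixed $\ell_0$. The integrals converge for $y>0$, and the discontinuity at $y<0$ enters Eq.(\ref{sr}). The usual replacement $b_f\to\beta_0\alpha_s/4\pi$ \cite{nna} brings the 3-particle term to the accuracy of the two-particle calculation of Ref.\cite{nnlo}.

The two-loop ingredients can be tested as follows. The double pole in Eq.(\ref{poles}) is the one required by the running of $\alpha_s$ in the one-loop pole. Inserting $\cP$ in $T_B$ gives $ab_f\int d\sigma\,(1/\epsilon+\ell_0+\ell-1/2)/(E_0E)$, which reproduces the $\phi_+$ terms in Eqs.(2.30) and (2.32) of Ref.\cite{nnlo}. Finally, for a heavy quark in the loop, the steps leading to Eq.(\ref{LT}) give $1/2$ in place of $1/(1-\epsilon)$. This agrees with the dimension-six gluon Lagrangian of Ref.\cite{manohar}.

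We now ask which properties of $\phi_3$ the form factors measure. Consider the heavy quark limit at fixed $m$, $s_0$ and $M^2$, so that $\sigma_0/\Lambda\to0$. We assume only the standard endpoint behavior \cite{bjm}, in the form
\begin{equation}\label{bound}
|\phi_3|\le{\rm const}\times\frac{\omega_1\omega_2^2}{(\Lambda+\Omega)^3}.
\end{equation}
This bound and the estimates below are understood up to logarithms. We define the two moments
\begin{equation}
\chi_j=\int d\omega_1d\omega_2\,\frac{\phi_3}{\omega_j\,\Omega^2},\qquad j=1,2 .
\end{equation}

Rescaling all variables by $\sigma_0$ shows that the region $\Omega<2\sigma_0$ contributes ${\cal O}(\sigma_0^3/\Lambda^3)$ to the integral in Eq.(\ref{dF}). For $\Omega>2\sigma_0$ we have $G(\Omega)=0$ and $\sigma<\sigma_0$. There $U$ and $V$ are ${\cal O}(\sigma_0)$, so $R_U=U'/c+{\cal O}(\sigma_0/c^2)$ for every $c>0$, and likewise for $R_V$. The second term of Eq.(\ref{r}) exists only for $\omega_1<\sigma_0$, and by Eq.(\ref{bound}) it contributes ${\cal O}(\sigma_0^2/\Lambda^2)$. The other three terms give
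\begin{equation}
\frac{r(\sigma)}{\Omega-\sigma}=\frac{U'(\sigma)}{\omega_1\Omega^2}+\frac{V'(\sigma)}{\omega_2\Omega^2}+{\cal O}\Big(\frac{\sigma_0}{\omega_1\omega_2^2\Omega}\Big).
\end{equation}
By Eq.(\ref{bound}) the remainder is integrable against $\phi_3$, and it also contributes ${\cal O}(\sigma_0^2/\Lambda^2)$. The leading term is of order $\sigma_0/\Lambda$ and corresponds to the spectral density $-(\alpha_s/2\pi)(U'\chi_1+V'\chi_2)$.

The moment $\chi_1$ can be expressed through two-particle DAs. To the order needed here, the equation of motion in position space reads \cite{kkqt,bjm}
\begin{equation}
\frac d{dt}\left[t\tilde\phi_-(t)\right]=\tilde\phi_+(t)+2t^2\int_0^1d\tau\,\tau\,\tilde\phi_3(t,\tau t).
\end{equation}
We integrate it from $t=0$ to $-i\infty$, where $t\tilde\phi_-\to-i\phi_-(0)$. With $\int_0^1d\tau\,\tau(\omega_1+\tau\omega_2)^{-3}=1/(2\omega_1\Omega^2)$, this gives $\phi_-(0)=1/\lambda_B-2\chi_1$. Using also $\sigma L'=\beta-2$ and $\sigma\beta'=\beta(1-\beta)$, the one-loop 3-particle part of $\rho$ becomes
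\begin{equation}\label{limit}
\rho_3=\frac{\alpha_s}{4\pi}\left\{\Big[N_c(L+\beta)+C_F\beta(2-\beta)\Big]\Big[\phi_-(0)-\frac1{\lambda_B}\Big]-\frac2{N_c}(L+\beta)\,\chi_2\right\},
\end{equation}
up to power corrections in $\sigma_0/\Lambda$. Thus two-particle quantities determine the whole contribution, except for one moment whose coefficient is suppressed by $1/N_c^2$. For the coefficient of $\ln\mu$, this is expected from the large-$N_c$ evolution of Ref.\cite{bmo}, and a similar reduction was used for double logarithms in Ref.\cite{bell}. Eq.(\ref{limit}) shows that it also holds for the finite part, for any $m^2/s$.

The constraint on the wave function can now be written out for the pion at $q^2=0$. For $\sigma\to0$, the known two-particle densities \cite{ws,cui} become $\rho_B=a/\lambda_B$ and
\begin{displaymath}
\rho-\rho_3=\phi_-(0)\left\{1+a\left[L^2-(2L+1)\ln\frac{\bar\omega}\sigma+\frac{\pi^2}6-1\right]\right\},
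\end{displaymath}
where $\phi_-(0)\ln\bar\omega=-\int d\omega\,\phi_-'(\omega)\ln\omega$. Adding Eq.(\ref{limit}) with $\beta=1$, we find in the heavy quark limit
\begin{align}
\frac{f_\pi M_BF_+^{B\to\pi}(0)}{\cF_BM^2(1-e^{-s_0/M^2})}={}&\phi_-(0)\left[C_++a\Big\langle L^2-(2L+1)\ln\frac{M_B\bar\omega}s+\frac{\pi^2}6\Big\rangle\right]\nonumber\\
&+\frac{\alpha_s}{4\pi}\langle L+1\rangle\left[N_c\Big(\phi_-(0)-\frac1{\lambda_B}\Big)-\frac{2\chi_2}{N_c}\right]+{\cal O}(\alpha_s^2).\label{final}
\end{align}
Here $L=\ln(\mu^2/s)$, and $\langle\cdots\rangle$ is the average over $0<s<s_0$ with weight $e^{-s/M^2}$. The wave function enters only through the four numbers $\phi_-(0)$, $\bar\omega$, $\lambda_B$ and $\chi_2$.

In the model used in Ref.\cite{zwf}, $\delta$ drops out at zero transverse separation, where $\phi_+=\omega e^{-\omega/\omega_0}/\omega_0^2$ and $\phi_-=e^{-\omega/\omega_0}/\omega_0$. That model has $\chi_1=0$ for every $\delta$. The fitted range of $\delta$ therefore carries no information on the moment that governs the leading-power 3-particle effect.

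To indicate the size of the new term, we take the exponential model of Ref.\cite{bjm}, $\phi_3=(\lambda_E^2-\lambda_H^2)\,\omega_1\omega_2^2\,e^{-\Omega/\lambda_B}/(6\lambda_B^5)$ with $2\lambda_E^2+\lambda_H^2=9\lambda_B^2/2$. It gives $\chi_1=2\chi_2=(\lambda_E^2-\lambda_H^2)/(18\lambda_B^3)$. For $\mu=1$ GeV, $\alpha_s=0.47$, $s_0=0.7$ GeV$^2$ and $M^2=1.25$ GeV$^2$, one has $\langle L\rangle\simeq1.50$ and
\begin{equation}
\langle\rho_3\rangle\simeq0.35\left[\phi_-(0)-\frac1{\lambda_B}\right].
\end{equation}
The new term is thus about one third of the tree-level deviation from the WW approximation, and has the same sign. For $\lambda_E^2/\lambda_H^2=1/2$ it is about $+4\%$ of the tree-level form factor, which may be compared with the $+6\%$ two-loop correction of Ref.\cite{nnlo}. It would raise the extracted $\lambda_B$ by a similar fraction. These figures show only the order of magnitude, because $\sigma_0/\lambda_B\approx0.4$ at the physical $b$-quark mass. A fit should use Eq.(\ref{dF}), which is not expanded in this ratio.

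In summary, we have derived the leading-power contribution of the 3-particle Fock state to the B-meson sum rules for $F^{B\to\pi,K}_{+,0,T}$. It is given at one loop with the exact mass of the energetic quark, and at ${\cal O}(\alpha_s^2n_f)$ for a massless quark. The same calculation reproduces the known one-loop two-particle coefficients and the mixing kernel. In the heavy quark limit the one-loop term reduces to $\phi_-(0)-1/\lambda_B$ and one color-suppressed moment. Combined with a lattice value of $\lambda_B$, the form factors can therefore be used to test the WW approximation.

We have not performed a new numerical fit of the wave function. The sum rules retain the usual duality assumption, and the two-loop terms without $n_f$ remain unknown. A fit that combines Eqs.(\ref{dF}) and (\ref{T32}) with the tree-level power corrections of Ref.\cite{cui} is the natural next step.

\end{document}
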